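# Forbidden intersections for codes in the linear range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keevash, Lifshitz, Long and Minzer proved that for $m\ge3$ and $n\ge n_0(t)$, a code in $[m]^n$ with no two words agreeing in exactly $t-1$ coordinates is no larger than the largest $t$-intersecting code. We prove this, with the characterisation of equality, for every $m\ge 3$ and every $n\ge Ct$, where $C$ is an absolute constant. The linear dependence on $t$ is best possible.

## 1. Introduction

For $x,y\in[m]^n$, let $\operatorname{agr}(x,y)=|\{i:x_i=y_i\}|$. A code $\mathcal F\subseteq[m]^n$ is *$t$-intersecting* if $\operatorname{agr}(x,y)\ge t$ for all $x,y\in\mathcal F$. It is *$s$-avoiding* if $\operatorname{agr}(x,y)\ne s$ for all $x,y\in\mathcal F$. A *ball* is a code
$$\mathcal S(J,z)=\{x:\operatorname{agr}(x_J,z)\ge t+r\},\qquad J\subseteq[n],\quad |J|=t+2r,\quad r\ge0,\quad z\in[m]^J .$$
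Let $M(n,m,t)$ be the largest size of a ball, and call balls of this size *optimal*. Balls are $t$-intersecting, and $M(n,m,t)$ is the largest size of a $t$-intersecting code (Ahlswede–Khachatrian [2]; see also Frankl–Tokushige [7]).

### Previous results

- Keevash, Lifshitz, Long and Minzer [12] proved that for $m\ge3$ and $n\ge n_0(t)$, the largest $(t-1)$-avoiding codes are the optimal balls. As noted in [9], their $n_0(t)$ is super-exponential.
- Iarovikova, Noskov, Sokolov and Terekhov [9], building on Kupavskii and Zakharov [14], obtained $n_0(t)=O(t^3\log t)$ for large alphabets, namely $m\ge m_0(t)$ with $m_0(t)=O(t^{300})$. In that range the optimal balls have $r=0$.
- For $t$ proportional to $n$, Frankl and Rödl [6] and Keevash and Long [13] proved exponentially small, but not exact, upper bounds on the density.

The binary case behaves differently because of parity; see Jiang and Yang [10].

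### New results

**Theorem 1.** *There is an absolute constant $C$ such that the following holds for all $m\ge3$, $t\ge1$ and $n\ge Ct$. Every $(t-1)$-avoiding code $\mathcal F\subseteq[m]^n$ satisfies $|\mathcal F|\le M(n,m,t)$, with equality if and only if $\mathcal F$ is an optimal ball.*

This removes the alphabet restriction of [9] and replaces the length thresholds of [9, 12] by a linear one. In particular, it solves the Frankl–Rödl problem for nonbinary codes exactly when $t/n\le1/C$.

The range is optimal up to the value of $C$, which we do not compute. Indeed, let $t\ge2$, let $n=2t-2$, and let $m>2t$ be prime. The Reed–Solomon code of polynomials of degree at most $t-2$ is $(t-1)$-avoiding and has $m^{t-1}$ words, whereas $M(n,m,t)=m^{t-2}$.

The main ingredient is a removal theorem, which needs no assumption on the size of the code.

**Theorem 2.** *There is an absolute constant $C$ such that, for $m\ge3$, $t\ge1$ and $n\ge Ct$, every $(t-1)$-avoiding code in $[m]^n$ can be made $t$-intersecting by deleting at most $e^{-n/1000}m^{n-t}$ words.*

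For $t\ge 2$ this is sharp up to the constant in the exponent. To see this, take disjoint $V,W\subset[m]$ of size $\lfloor m/2\rfloor$. The code $(\{1\}^t\times V^{n-t})\cup(\{2\}^t\times W^{n-t})$ is $(t-1)$-avoiding and requires at least $3^{-n}m^{n-t}$ deletions.

We also need a stability theorem whose dependence on $t$ is only exponential.

**Theorem 3.** *Let $m\ge3$, $t\ge 1$, $n\ge3t$ and $0\le\delta\le10^{-6t}$. If $\mathcal G\subseteq[m]^n$ is $t$-intersecting and $|\mathcal G|\ge M(n,m,t)-\delta m^{n-t}$, then some optimal ball $\mathcal S$ satisfies*
$$|\mathcal S\setminus\mathcal G|\le2\delta m^{n-t}\quad\text{and}\quad|\mathcal G\setminus\mathcal S|\le\delta m^{n-t}.$$

The overall plan of approximation, stability and bootstrapping follows [4, 12]. Our approximation step uses neither regularity nor hypercontractivity. Section 3 compares two bounds on the number of pairs with no agreement, which gives a removal theorem with an exponentially small error in density. Section 4 gains a further factor $m^{-t}$ by almost covering the code with few subcubes of codimension $t$. Sections 5 and 6 prove Theorems 3 and 1.

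## 2. Notation and quoted results

Throughout, $m\ge3$, logarithms are natural, and $H$ denotes entropy. We write $x\perp y$ if $\operatorname{agr}(x,y)=0$. Two codes are *cross $s$-avoiding* (respectively *cross $s$-intersecting*) if the corresponding condition holds for all $x$ in the first and $y$ in the second.

For $I\subseteq[n]$ and $u\in[m]^I$, put
$$\mathcal A(u)=\{y\in[m]^{[n]\setminus I}:(u,y)\in\mathcal A\}.$$
The density of a code in its ambient product space is denoted by $\mu$. A *$t$-star* is a set $\{x:x_Z=\alpha\}$ with $|Z|=t$. For $\mathcal A\subseteq[m]^n$ we use the normalised size
$$\|\mathcal A\|=|\mathcal A|/m^{n-t}.$$

The phrase "$n/t$ is large" means that $n/t$ exceeds a constant. This constant may depend on a parameter $\varepsilon$ if one is present, but never on $m$ or $t$. As $n/t\to\infty$, both $\sum_{j\le t}\binom nj$ and $K^t$ (for fixed $K$) are $e^{o(n)}$.

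Besides textbook facts, we use two results. For a family of subsets of $[N]$, let $\mu_p$ be its measure when each element is included independently with probability $p$.

**Theorem A** (weighted complete intersection theorem [1, 2, 5]). *Let $0<p<1/2$ and $N\ge t\ge 1$. Among the families $\mathcal A\subseteq2^{[N]}$ with $|A\cap B|\ge t$ for all $A,B\in\mathcal A$, every family maximising $\mu_p$ has the form $\{A:|A\cap J|\ge t+r\}$ with $|J|=t+2r$.*

**Theorem B** (Keevash–Long [13, Theorem 3]). *For every $\eta\in(0,1/2)$ there is $\beta>0$ with the following property. If $m\ge3$, $k$ is an integer with $\eta n<k<(1-\eta)n$, and $\mathcal C\subseteq[m]^n$ has no two words at Hamming distance $k$, then $|\mathcal C|\le m^{(1-\beta)n}$.*

## 3. Removal for two codes

The first lemma adapts the induction used by Kaibel and Weltge [11] for the unique disjointness problem.

**Lemma 4.** *If $\mathcal A,\mathcal B\subseteq[m]^n$ are cross $1$-avoiding, then at most $(4m^2/9)^n$ pairs $(x,y)\in\mathcal A\times\mathcal B$ satisfy $x\perp y$.*

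*Proof.* We use induction on $n$; the case $n=0$ is trivial. For $x,y\in[m]^{n-1}$, put
$$P_x=\{c:(x,c)\in\mathcal A\},\qquad Q_y=\{c:(y,c)\in\mathcal B\}.$$
If $x\perp y$, then $P_x\cap Q_y=\emptyset$. Thus the number to be bounded is $\sum_{x\perp y}|P_x||Q_y|$.

Let $U$ be a uniformly random nonempty proper subset of $[m]$, and put
$$\mathcal A_U=\{x:P_x\cap U\ne\emptyset\},\qquad \mathcal B_U=\{y:Q_y\setminus U\neq\emptyset\}.$$
These codes are cross $1$-avoiding, because their words extend to words of $\mathcal A$ and $\mathcal B$ with different last symbols. Suppose $x\perp y$, $|P_x|=a\ge1$ and $|Q_y|=b\ge1$. Then $a+b\le m$ and
$$\Pr[x\in\mathcal A_U,\ y\in\mathcal B_U]=\frac{(1-2^{-a})(1-2^{-b})}{1-2^{1-m}}.$$
Put $\phi(a)=a/(1-2^{-a})$. Applying the induction hypothesis to $\mathcal A_U,\mathcal B_U$ and averaging over $U$, it suffices to show that
$$(1-2^{1-m})\phi(a)\phi(b)\le 4m^2/9\qquad(a+b\le m).\tag{1}$$
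Since $\phi(a)\le a+1$, the left side is at most $(m+2)^2/4$. This proves (1) for $m\ge6$.

The values $\phi(1),\dots,\phi(4)$ are $2,\frac83,\frac{24}7,\frac{64}{15}$. So for $m=3,4,5$, the maximum of $\phi(a)\phi(b)$ is $\frac{16}3,\frac{64}9,\frac{64}7$, respectively. Inequality (1) follows in each case. ∎

Put $\theta=\sqrt{8/9}$, and note that $\theta<e^{-1/17}$. The next proof combines a rank argument familiar from set-pair inequalities (see [3]) with the random ordering argument of Caro and Wei.

**Lemma 5.** *If $\mathcal A,\mathcal B\subseteq[m]^n$ are cross $1$-avoiding, they can be made cross $1$-intersecting by deleting at most $(\theta m)^n$ words in total.*

*Proof.* Consider the bipartite graph of pairs $x\perp y$ between $\mathcal A$ and $\mathcal B$. By König's theorem, it suffices to show that every nonempty matching $(x^1,y^1),\dots,(x^N,y^N)$ has $N\le(\theta m)^n$.

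The real matrix
$$T_{kl}=\prod_{i=1}^n(x^k_i-y^l_i)$$
has rank at most $2^n$, as one sees by expanding the product. Moreover, $T_{kl}\ne0$ exactly when $x^k\perp y^l$. In particular, all diagonal entries are nonzero.

Let $d_k$ be the number of nonzero entries in row $k$. Order $[N]$ uniformly at random, and keep $k$ if it precedes every $l\ne k$ with $T_{kl}\neq0$. The kept indices span a nonsingular triangular submatrix, and $k$ is kept with probability $1/d_k$. Hence
$$2^n\ge\sum_k\frac1{d_k}\ge\frac{N^2}{\sum_kd_k}.$$
Lemma 4 gives $\sum_kd_k\le(4m^2/9)^n$, so $N^2\le(8m^2/9)^n$. ∎

**Proposition 6.** *Let $0\le s\le n$, and let $\mathcal A,\mathcal B\subseteq[m]^n$ be cross $s$-avoiding. They can be made cross $(s+1)$-intersecting by deleting subsets whose densities sum to at most*
$$\sum_{j<s}\binom nj\theta^{n-j}.$$

*Proof.* Take $j=s-1,s-2,\dots,0$ in turn, and suppose that the current codes $\mathcal A,\mathcal B$ are cross $(j+1)$-avoiding. For each $j$-set $S$ and each $w\in[m]^S$, the codes $\mathcal A(w),\mathcal B(w)$ are cross $1$-avoiding. Apply Lemma 5 to each such pair and delete the corresponding words from $\mathcal A$ and $\mathcal B$. This deletes at most $\binom njm^j(\theta m)^{n-j}$ words and destroys all pairs with agreement exactly $j$. ∎

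## 4. Covering by stars, and the proof of Theorem 2

We first show that a large avoiding code has a large projection onto $n-t$ coordinates. When the forbidden distance is prime, this follows from the argument of Frankl and Wilson [8].

**Lemma 7.** *Let $q\ge t$ be prime, let $a=q+t-1$, and let $\mathcal C\subseteq[m]^a$ be $(t-1)$-avoiding. Then $\mathcal C$ can be partitioned into sets $\mathcal C_Z$, indexed by the $t$-sets $Z\subseteq[a]$, such that deletion of the coordinates in $Z$ is injective on $\mathcal C_Z$.*

*Proof.* Distances between distinct words of $\mathcal C$ lie in $[1,2q-1]\setminus\{q\}$. Thus, for $y\in\mathcal C$, the function $\mathcal C\to\mathbb F_q$ given by
$$x\longmapsto1-\Big(a-\sum_i\mathbf 1[x_i=y_i]\Big)^{q-1}$$
is the indicator of $y$. It is a linear combination of functions $\mathbf 1[x_T=w]$ with $|T|\le q-1$. Each of these is a sum of such functions with $|T|=q-1=a-t$.

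Consequently, the matrix $(\mathbf 1[x_T=w])$, with rows $x\in\mathcal C$ and columns $(T,w)$ with $|T|=a-t$, has full row rank. A nonzero term in a nonzero maximal minor gives an injective assignment $x\mapsto(T_x,x_{T_x})$. Put $x$ into $\mathcal C_Z$ for $Z=[a]\setminus T_x$. ∎

**Lemma 8.** *Let $\varepsilon>0$, let $n/t$ be large, and let $\mathcal F\subseteq[m]^n$ be $(t-1)$-avoiding.*

1. *If $\|\mathcal F\|\ge m^{-t}$, there are a $t$-set $Z$ and $\mathcal F'\subseteq\mathcal F$ such that $|\mathcal F'|\ge e^{-\varepsilon n}|\mathcal F|$ and deletion of the coordinates in $Z$ is injective on $\mathcal F'$.*
2. *In all cases, $\|\mathcal F\|\le e^{\varepsilon n}$.*

*Proof.* Part 2 follows at once from part 1, so we prove part 1.

Choose $\eta=\eta(\varepsilon)\in(0,1/4)$ such that $4^k\binom nk\le e^{\varepsilon n/2}$ whenever $k\le2\eta n$. By the prime number theorem, there is a prime $q\ge t$ such that
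$$k:=n-t+1-q\in(\eta n,2\eta n).$$
Take a maximal collection of disjoint pairs $(x,x')$ of words of $\mathcal F$ at distance $k$. By Theorem B, the number of unpaired words is at most $m^{(1-\beta)n}\le m^{n-2t-1}\le|\mathcal F|/3$. So there are at least $|\mathcal F|/3$ pairs.

Keep only the pairs with the most common difference set $K$. Choose independent uniformly random subsets $U_i\subseteq[m]$ for $i\in K$, and retain a pair if $x_i\in U_i$ and $x'_i\notin U_i$ for all $i\in K$. Each pair is retained with probability $4^{-k}$. Thus, for some choice of the $U_i$, the set $\mathcal F_1$ of first words of retained pairs has size at least $e^{-\varepsilon n/2}|\mathcal F|/3$.

Let $A=[n]\setminus K$, so that $|A|=q+t-1$. For $x,y\in\mathcal F_1$, with $y'$ the partner of $y$, we have
$$\operatorname{agr}(x_A,y_A)=\operatorname{agr}(x,y')\ne t-1.$$
Apply Lemma 7 to $\mathcal C=\{x_A:x\in\mathcal F_1\}$. For some $t$-set $Z\subseteq A$, the code $\mathcal F'=\{x\in\mathcal F_1:x_A\in\mathcal C_Z\}$ has size at least $|\mathcal F_1|/\binom nt\ge e^{-\varepsilon n}|\mathcal F|$. Deletion of the coordinates in $Z$ is injective on $\mathcal F'$. ∎

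Next we show that the deleted coordinates have a popular value.

**Proposition 9.** *Let $\varepsilon>0$ and let $n/t$ be large. If $\mathcal F\subseteq[m]^n$ is $(t-1)$-avoiding and $\|\mathcal F\|\ge\xi$, where $0<\xi\le1$, then some $t$-star $\mathcal D$ satisfies*
$$\|\mathcal F\cap\mathcal D\|\ge e^{-\varepsilon n}\xi^{14}.$$

*Proof.* Put $\sigma=\varepsilon/22$. By averaging, some star has $\|\mathcal F\cap\mathcal D\|\ge m^{-t}\xi$. This suffices if $\xi\le m^{-t}$ or $m\le\sigma^{-2}$, so assume that neither holds.

Take $Z$ and $\mathcal F'$ from Lemma 8, applied with parameter $\sigma$. Write $\|\mathcal F'\|=e^{-D}$, so that
$$D\le\sigma n+\log(1/\xi).$$
Let $X$ be uniform on $\mathcal F'$ and put $L=\log m$. Partition $[n]\setminus Z$ into sets $B,B'$, each of size at least $n/3$. By injectivity,
$$H(X)=H(X_B,X_{B'})=(|B|+|B'|)L-D.\tag{2}$$
We claim that
$$H(X_Z\mid X_B)\le6D+4\sigma n.\tag{3}$$

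Let $Y$ be a conditionally independent copy of $X$ given $X_B$; in particular, $Y_B=X_B$. Put
$$V=(X_{B'},Y_{B'}),\qquad R=\operatorname{agr}(X_{B'},Y_{B'}),\qquad G=\{i\in Z:X_i\ne Y_i\}.$$
By (2),
$$H(X_B,V)=2H(X_B,X_{B'})-H(X_B)\ge(|B|+2|B'|)L-2D.$$
Therefore
$$H(V)\ge2|B'|L-2D,\qquad H(X_B\mid V)\ge|B|L-2D.\tag{4}$$

*Bounding $R$.* Apply Gibbs' inequality $H(V)+\mathbb E\psi(V)\le\log\sum_ve^{\psi(v)}$ with $\psi=\frac L2\operatorname{agr}$. The sum equals
$$\big(m(m-1)+m^{3/2}\big)^{|B'|}\le m^{2|B'|}e^{n/\sqrt m}.$$
Together with (4) and $m>\sigma^{-2}$, this gives
$$L\,\mathbb ER\le4D+2\sigma n.\tag{5}$$

*Bounding $|G|$.* Given $(X,Y)$, choose independent uniformly random sets $U_i\subseteq[m]$ for $i\in Z$, subject to $X_i\in U_i$ and $Y_i\notin U_i$ whenever $i\in G$. For $U=(U_i)_{i\in Z}$, the mutual information satisfies
$$I(X,Y;U)=H(U)-H(U\mid X,Y)\le tm\log2-t(m-2)\log2=t\log4.$$
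Put $W=(V,G,U)$. Since $H(G)\le t\log2$, the chain rule and (4) give
$$H(X_B\mid W)\ge|B|L-2D-t\log8.\tag{6}$$

Fix a value $w$ of $W$. This fixes $R$ and $G$. Let $A=B\cup(Z\setminus G)$, and let $\mathcal C_w$ be the support of $X_A$ given $W=w$. Suppose that $(x,y)$ and $(\tilde x,\tilde y)$ are two outcomes of $(X,Y)$ consistent with $w$. The words $x$ and $\tilde y$ agree in exactly $R$ coordinates of $B'$. They agree nowhere in $G$, because the sets $U_i$ separate them. Also $\tilde y_A=\tilde x_A$. Hence
$$\operatorname{agr}(x_A,\tilde x_A)+R=\operatorname{agr}(x,\tilde y)\ne t-1.$$
If $R<t$, then $\mathcal C_w$ is a $(t-R-1)$-avoiding code of length at least $n/3$. Lemma 8(2) gives
$$|\mathcal C_w|\le e^{\sigma n}m^{|A|-(t-R)}=e^{\sigma n}m^{|B|-|G|+R}.$$
If $R\ge t$, the same bound is trivial. Averaging over $w$, we obtain
$$H(X_B\mid W)\le\sigma n+(|B|-\mathbb E|G|+\mathbb ER)L.$$
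Comparison with (5) and (6) yields
$$L\,\mathbb E|G|\le6D+3\sigma n+t\log8.$$
Given $Y$, the word $X_Z$ is determined by $G$ and $X_G$. So
$$H(X_Z\mid X_B)=H(X_Z\mid Y)\le t\log2+L\,\mathbb E|G|.$$
As $t\log16\le\sigma n$, this proves (3).

By symmetry, (3) also holds with $B'$ in place of $B$. Submodularity of entropy gives $H(X_Z)+H(X)\le H(X_Z,X_B)+H(X_Z,X_{B'})$. Using (2), we conclude that
$$H(X_Z)\le H(X_Z\mid X_B)+H(X_Z\mid X_{B'})+D\le13D+8\sigma n.$$
Some value of $X_Z$ has probability at least $e^{-H(X_Z)}$. The corresponding star satisfies
$$\|\mathcal F\cap\mathcal D\|\ge e^{-14D-8\sigma n}\ge e^{-22\sigma n}\xi^{14}.\qquad∎$$

**Proof of Theorem 2.** Let $\mathcal F$ be the code and put $\varepsilon=1/600$. While the remaining code has normalised size at least $e^{-\varepsilon n}$, use Proposition 9 to split off a piece that lies in a $t$-star and has normalised size at least $e^{-15\varepsilon n}$. By Lemma 8(2), we obtain at most $e^{16\varepsilon n}$ pieces. Delete the remainder. Each piece is $t$-intersecting.

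Consider two pieces, lying in the stars $\{x_Z=\alpha\}$ and $\{x_{Z'}=\alpha'\}$. Split the first into at most $t+1$ classes according to the number of agreements with $\alpha'$ on $Z'\setminus Z$. Split the second in the same way, using $\alpha$ on $Z\setminus Z'$. For a fixed class from each piece, the agreement on $Z\cup Z'$ between their words is a constant $b$.

If $b\ge t$, the two classes are already cross $t$-intersecting. Otherwise, their projections onto $[n]\setminus(Z\cup Z')$ are cross $(t-1-b)$-avoiding. By Proposition 6, these projections become cross $(t-b)$-intersecting after deleting subsets of total density at most
$$\Delta=\theta^{n-3t}\sum_{j<t}\binom nj.$$
The preimages of these subsets in the respective stars have total normalised size at most $\Delta$. Deleting them from the two classes makes the classes cross $t$-intersecting.

Do this for all pairs of pieces and all pairs of classes. The resulting code is $t$-intersecting. Since $\theta<e^{-1/17}$ and $32\varepsilon-1/17<-1/200$, the total normalised loss is at most
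$$e^{-\varepsilon n}+e^{32\varepsilon n}(t+1)^2\Delta\le e^{-n/1000}$$
when $n/t$ is large. ∎

## 5. Stability

### 5.1. An expansion inequality

**Lemma 10.** *Let $n\ge1$ and $0\le s\le n$. If $\mathcal A,\mathcal B\subseteq[m]^n$ are cross $s$-avoiding, then*
$$1-\mu(\mathcal B)\ge\mu(\mathcal A)^{\frac1{m-1}+\frac sn}.$$

*Proof.* We may assume that $\mathcal A\neq\emptyset$. Put $\gamma=1/(m-1)$ and
$$N(\mathcal A)=\{y:x\perp y\text{ for some }x\in\mathcal A\}.$$
For $s=0$ it suffices to prove $\mu(N(\mathcal A))\ge\mu(\mathcal A)^\gamma$. We use induction on $n$, starting from the trivial case $n=0$.

Let $h_1\ge h_2\ge\dots\ge h_m$ be the densities of the slices $\mathcal A_1,\dots,\mathcal A_m$ along the last coordinate, after relabelling the symbols. The first slice of $N(\mathcal A)$ contains $N(\mathcal A_2)$, and all the others contain $N(\mathcal A_1)$. Put $w=(h_2/h_1)^\gamma\in[0,1]$. Induction and Bernoulli's inequality give
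$$\mu(N(\mathcal A))^{m-1}\ge h_1\Big(1-\frac{1-w}m\Big)^{m-1}\ge h_1\frac{1+(m-1)w}m\ge\frac{h_1+(m-1)h_2}m\ge\mu(\mathcal A).$$

For general $s$, let $X$ be uniform on $\mathcal A$. By Shearer's inequality, some $s$-set $S$ has $H(X_S)\ge\frac snH(X)$. For $u\in[m]^S$, put $f(u)=\mu(\mathcal A(u))/\mu(\mathcal A)=m^s\Pr[X_S=u]$. Then
$$\mathbb E\log f(X_S)=s\log m-H(X_S)\le\frac sn\log\frac1{\mu(\mathcal A)}.$$
Each pair $\mathcal A(u),\mathcal B(u)$ is cross $0$-avoiding. The case $s=0$ and Jensen's inequality therefore give
$$1-\mu(\mathcal B)\ge m^{-s}\sum_u\mu(\mathcal A(u))^\gamma=\mu(\mathcal A)^\gamma\,\mathbb E\big[f(X_S)^{\gamma-1}\big]\ge\mu(\mathcal A)^{\gamma+(1-\gamma)s/n}.$$
This implies the stated bound. ∎

### 5.2. Optimal balls

Assume $n\ge3t$, and put
$$p=1/m,\qquad r^*=\Big\lfloor\frac{t-1}{m-2}\Big\rfloor,\qquad\ell=t+2r^*\le3t-2.$$
If $w_r$ is the density of a ball with parameter $r$, then for $r\ge1$,
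$$w_r-w_{r-1}=\binom{t+2r-2}{r}p^{t+r}(1-p)^r-\binom{t+2r-2}{r-1}p^{t+r-1}(1-p)^{r+1}.$$
This has the sign of $t-1-r(m-2)$. Thus $r^*$ is an optimal parameter, and every optimal ball has $r\le r^*$. Since $m\le3^{m-2}$, we also have
$$m^{\ell-t}\le9^t.\tag{7}$$

Let $\mathcal S=\mathcal S(J,z)$ be an optimal ball. Call $v\in[m]^J$ *inner* if $\operatorname{agr}(v,z)\ge t+r$, and *outer* otherwise. We use three facts.

- **(B1)** $\|\mathcal S\|\le8^t$, because $\mathcal S$ is a union of $\binom{t+2r}r\le8^t$ subcubes of codimension at least $t$.
- **(B2)** If $v$ is inner, then $1-\mu(\mathcal F(v))\le9^t\|\mathcal S\setminus\mathcal F\|$ for every code $\mathcal F$. This follows from (7).
- **(B3)** For every outer $u$ there is an inner $v$ with $\operatorname{agr}(u,v)\le t-1$. Indeed, let $v$ equal $z$ on $t+r$ coordinates, including $r+1$ where $u$ differs from $z$. Let $v$ differ from $u$ on the other $r$ coordinates.

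**Lemma 11.** *Let $\mathcal S$ be an optimal ball and let $\mathcal H$ be $t$-intersecting. If $\xi:=\|\mathcal S\setminus\mathcal H\|\le500^{-t}$, then $\|\mathcal H\setminus\mathcal S\|\le\xi/2$.*

*Proof.* For each outer $u$, take $v$ from (B3). The codes $\mathcal H(u),\mathcal H(v)$ are cross $0$-avoiding. Lemma 10 and (B2) give $\mu(\mathcal H(u))\le(9^t\xi)^{m-1}$. Therefore
$$\|\mathcal H\setminus\mathcal S\|\le m^t(9^t\xi)^{m-1}\le9^t\xi\,(27^t\xi)^{m-2}\le243^t\xi^2\le\xi/2.\qquad∎$$

### 5.3. Proof of Theorem 3

We transform $\mathcal G$ into an optimal ball and then undo the transformations one at a time. The transformations come from the proofs of Theorem A [1, 2, 5]. The idea of reversing them with a local stability estimate comes from [4, 12].

Call a code *large* if it is $t$-intersecting and has at least $M(n,m,t)-\delta m^{n-t}$ words. Call $\mathcal H$ *close* to an optimal ball $\mathcal S$ if $\|\mathcal S\setminus\mathcal H\|\le2\delta$ and $\|\mathcal H\setminus\mathcal S\|\le\delta$. The following observation prevents errors from accumulating:
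$$\text{if $\mathcal H$ is large and }\|\mathcal S\setminus\mathcal H\|\le2000^t\delta,\text{ then $\mathcal H$ is close to $\mathcal S$.}\tag{8}$$
Indeed, $\xi=\|\mathcal S\setminus\mathcal H\|$ is at most $500^{-t}$. Lemma 11 gives $\|\mathcal H\setminus\mathcal S\|\le\xi/2$, so $\delta\ge\|\mathcal S\|-\|\mathcal H\|\ge\xi/2$.

The *lift* of a set family $\mathcal A\subseteq2^{[n]}$ is the code $\{x:\{i:x_i=1\}\in\mathcal A\}$. Its density is $\mu_p(\mathcal A)$. Since $m\ge3$, it is $t$-intersecting if and only if $\mathcal A$ is.

#### The transformations

**Compression.** An *$i$-line* is a set of $m$ words that coincide outside coordinate $i$. The compression $C_i$ acts on each $i$-line as follows. If the line contains exactly one codeword, replace it by the word of the line with $x_i=1$. If it contains at least two codewords, add the whole line.

This does not decrease the size. It also preserves $t$-intersection: two occupied lines agree in at least $t-1$ coordinates other than $i$, and if they agree in exactly $t-1$, then each contains just one codeword.

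After applying $C_i$, the slices along coordinate $i$ satisfy $\mathcal H_1\supseteq\mathcal H_2=\dots=\mathcal H_m$. Every other $C_j$ preserves this property, because it acts on these slices by the same inclusion-preserving map. Thus applying $C_1,\dots,C_n$ turns $\mathcal G$ into the lift of a $t$-intersecting up-set.

**Shifting.** For $i<j$, the usual shift replaces each member $A$ with $j\in A$ and $i\notin A$ by $(A\setminus\{j\})\cup\{i\}$, unless that set is already present. It preserves $\mu_p$, $t$-intersection and the property of being an up-set. If a family depends only on the coordinates in $[s]$, finitely many shifts within $[s]$ make it invariant under all such shifts.

**Reduction.** Let $\mathcal A$ be a $t$-intersecting up-set that depends only on $[s]$ and is invariant under shifts within $[s]$, where $s>\ell$. We construct a $t$-intersecting up-set $\mathcal A'$, depending only on $[s-1]$, such that
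$$\mu_p(\mathcal A')-\mu_p(\mathcal A)\ge\frac{\mu_p(\mathcal A\setminus\mathcal A')}{3t}.\tag{9}$$
Define two families on the ground set $[s-1]$ by
$$\mathcal A_0=\{B:B\in\mathcal A\},\qquad\mathcal B=\{B:B\notin\mathcal A,\ B\cup\{s\}\in\mathcal A\}.$$
Then $\mu_p(\mathcal A)=\mu_p(\mathcal A_0)+p\mu_p(\mathcal B)$. Each member of $\mathcal A_0$ meets each member of $\mathcal A_0\cup\mathcal B$ in at least $t$ elements.

Any $B,B'\in\mathcal B$ have $|B\cap B'|\ge t-1$. Equality forces $B\cup B'=[s-1]$: otherwise we could shift $s$ in $B\cup\{s\}$ to an element outside $B\cup B'$ and violate $t$-intersection. So equality also forces $|B|+|B'|=2h$, where $h=(s+t-2)/2$.

Choose $\mathcal B'\subseteq\mathcal B$ at random. A fair coin decides whether to include all members of size less than $h$ or all members of size greater than $h$. In addition, pick $k\in[s-1]$ uniformly and include the members of size $h$ that omit $k$. By the preceding paragraphs, $\mathcal A_0\cup\mathcal B'$ is $t$-intersecting.

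Each member of $\mathcal B$ is included with probability at least $p(1+\frac1{3t})$. For sizes other than $h$, this holds because $p(1+\frac1{3t})\le\frac49$. If $h$ is an integer, write $s=t+2\rho$. Then $\rho>r^*$, so $\rho(m-2)\ge t$. A member of size $h$ is therefore included with probability
$$\frac{\rho}{t+2\rho-1}\ge\frac1{m-(m-2)/t}\ge p\Big(1+\frac1{3t}\Big).$$
Fix an outcome with $\mu_p(\mathcal B')\ge p(1+\frac1{3t})\mu_p(\mathcal B)$, and let $\mathcal A'$ be the up-set generated by $\mathcal A_0\cup\mathcal B'$. Since $\mu_p(\mathcal A\setminus\mathcal A')\le p\mu_p(\mathcal B)$, inequality (9) holds.

Starting from $\mathcal G$, first compress, and then alternate shifting and reduction. This gives a sequence of large codes of nondecreasing size. The last one is the lift of a family depending only on $[\ell]$.

By Theorem A, the last code has at most $M(n,m,t)$ words. Both its size and $M(n,m,t)$ are multiples of $m^{n-\ell}$, and (7) gives $m^{n-\ell}>\delta m^{n-t}$. Hence its size equals $M(n,m,t)$. By Theorem A again, it is an optimal ball with the all-ones centre. In particular, each step increases the normalised size by at most $\delta$.

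#### Recovering one coordinate

Fix an optimal ball $\mathcal S=\mathcal S(J,z)$ and $i\in J$, and put $I=J\setminus\{i\}$. Call $u\in[m]^I$ *critical* if $\operatorname{agr}(u,z_I)=t+r-1$. For $k\notin I$ and $a\in[m]$, define
$$\mathcal S^+=\{x:\operatorname{agr}(x_I,z_I)\ge t+r\},\qquad\mathcal S^{k,a}=\mathcal S^+\cup\{x:x_I\text{ is critical},\ x_k=a\}.$$
Every $\mathcal S^{k,a}$ is an optimal ball, and $\mathcal S=\mathcal S^{i,z_i}$. Put $\eta=4\cdot9^t\delta$, so that $\eta<10^{-4}$.

**Claim.** *Let $\mathcal H$ be large, with $\|\mathcal S^+\setminus\mathcal H\|\le3\delta$. Let $Q\subseteq[n]\setminus I$ and $\Lambda\subseteq Q\times[m]$. Suppose that for each critical $u$, all but at most an $\eta$-fraction of the words $y\in[m]^{[n]\setminus(I\cup Q)}$ have a label $\lambda_u(y)=(k,a)\in\Lambda$ such that*
$$\{w\in[m]^Q:w_k=a\}\subseteq\mathcal H(u,y).$$
*Then $\mathcal H$ is close to $\mathcal S^{k,a}$ for some $(k,a)\in\Lambda$.*

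*Proof.* Each critical word differs from $z_I$ on an $r$-set. Call two critical words *adjacent* if these sets are disjoint. Adjacent words have agreement $t-1$.

The resulting graph is connected, and every vertex has a neighbour. For $r=0$ it is one vertex with a loop. For $r\ge1$ we have $t\ge2$, and the graph is a blow-up of the connected Kneser graph of $r$-subsets of a set of size $t+2r-1\ge2r+1$.

Let $u,v$ be adjacent. If $y\perp y'$ and both labels are defined, then $\lambda_u(y)=\lambda_v(y')$. Otherwise, we could choose $w\in\mathcal H(u,y)$ and $w'\in\mathcal H(v,y')$ with $w\perp w'$, giving two words of $\mathcal H$ with agreement $t-1$.

Choose $y^0,y^3$ independently and uniformly. Then choose $(y^1,y^2)$ uniformly subject to $y^0\perp y^1\perp y^2\perp y^3$, which is possible because $m\ge3$. By symmetry, each $y^j$ is uniform. So with probability at least $1-4\eta$, the labels
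$$\lambda_u(y^0),\quad\lambda_v(y^1),\quad\lambda_u(y^2),\quad\lambda_v(y^3)$$
are all defined, and hence all equal.

As $y^0$ and $y^3$ are independent, each of $\lambda_u,\lambda_v$ takes a single value with probability at least $1-4\eta$. The two values coincide, since $(1-4\eta)^2>4\eta$. By connectivity, this value $(k,a)$ is the same for all critical words. Using (B1), we obtain
$$\|\mathcal S^{k,a}\setminus\mathcal H\|\le3\delta+4\eta\,8^t\le17\cdot72^t\delta\le2000^t\delta.$$
Now apply (8). ∎

#### Undoing the transformations

Let $\mathcal H\to\mathcal H'$ be a step of the sequence, and suppose that $\mathcal H'$ is close to an optimal ball $\mathcal S=\mathcal S(J,z)$. We show that $\mathcal H$ is also close to an optimal ball. While undoing reductions and shifts, we keep the centre equal to the all-ones word.

*Reduction.* By (9), $\|\mathcal H\setminus\mathcal H'\|\le3t\delta$, so $\|\mathcal H'\setminus\mathcal H\|\le(3t+1)\delta$. Hence $\|\mathcal S\setminus\mathcal H\|\le(3t+3)\delta$, and (8) applies.

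*Shifting.* If $J$ contains both or neither of the shifted coordinates, then $\mathcal S$ is symmetric in them. Thus $\|\mathcal S\setminus\mathcal H\|=\|\mathcal S\setminus\mathcal H'\|$, and (8) applies.

Otherwise, name the two coordinates so that $i\in J$ and $j\notin J$. Since $\mathcal S^+$ depends on neither, $\|\mathcal S^+\setminus\mathcal H\|=\|\mathcal S^+\setminus\mathcal H'\|\le2\delta$. For critical $u$, the set
$$\{x:x_I=u,\ x_i=1,\ x_j\ne1\}$$
lies in $\mathcal S$ and has normalised size at least $\frac12\,9^{-t}$. Let $y$ range over the words on $[n]\setminus(I\cup\{i,j\})$, and let $A$ be the set of positions of ones in $(u,y)$. For all but at most an $\eta$-fraction of $y$, the set $A\cup\{i\}$ belongs to the shifted family. For these $y$, the original up-set contains $A\cup\{i\}$ or $A\cup\{j\}$. So the Claim applies with $Q=\{i,j\}$ and $\Lambda=\{(i,1),(j,1)\}$.

*Compression.* Suppose $\mathcal H'=C_i\mathcal H$. No $i$-line loses words, and the total normalised gain is at most $\delta$. Hence every union $\mathcal T$ of $i$-lines satisfies
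$$\|\mathcal T\setminus\mathcal H\|\le\|\mathcal T\setminus\mathcal H'\|+\delta.$$
If $i\notin J$, take $\mathcal T=\mathcal S$ and apply (8).

If $i\in J$, take $\mathcal T=\mathcal S^+$ to get $\|\mathcal S^+\setminus\mathcal H\|\le3\delta$. For each critical $u$, fact (B2) shows that $(u,z_i,y)\in\mathcal H'$ for all but at most an $\eta$-fraction of $y$. For these $y$, the corresponding $i$-line meets $\mathcal H$. So the Claim applies with $Q=\{i\}$ and $\Lambda=\{i\}\times[m]$.

By backward induction, $\mathcal G$ is close to an optimal ball. This proves Theorem 3. ∎

## 6. Proof of Theorem 1

Optimal balls are $(t-1)$-avoiding. Conversely, let $n/t$ be large, and let $\mathcal F$ be $(t-1)$-avoiding with $|\mathcal F|\ge M(n,m,t)$. We must show that $\mathcal F$ is an optimal ball.

Put $\delta=e^{-n/1000}$, so that $\delta\le10^{-6t}$. Theorem 2 gives a $t$-intersecting code $\mathcal G\subseteq\mathcal F$ with $\|\mathcal F\setminus\mathcal G\|\le\delta$. By Theorem 3, there is an optimal ball $\mathcal S=\mathcal S(J,z)$ such that $\mathcal R=\mathcal F\setminus\mathcal S$ satisfies
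$$\xi:=\|\mathcal R\|\le2\delta\le e^{-n/2000}.\tag{10}$$
Since $|\mathcal F|\ge|\mathcal S|$, we also have $\|\mathcal S\setminus\mathcal F\|\le\xi$. It therefore suffices to prove that $\xi=0$. Suppose that $\xi>0$.

Put $\kappa=1.1$ if $m\le30$, and $\kappa=15$ if $m\ge31$. In both cases $\kappa/(m-1)\le0.55$. There is a $t$-star $\{x_Z=\alpha\}$ with
$$\mu(\mathcal R(\alpha))\ge\xi^\kappa.$$
For $m\le30$, this follows by averaging, because (10) gives $m^{-t}\ge\xi^{0.1}$. For $m\ge31$, it follows from (10) and Proposition 9, applied to $\mathcal R$ with $\varepsilon=1/2000$.

By averaging again, $\alpha$ has an extension $u\in[m]^{Z\cup J}$ with $\mu(\mathcal R(u))\ge\xi^\kappa$. As $\mathcal R(u)$ is nonempty, $u_J$ is outer. By (B3), there is an inner word $v_0\in[m]^J$ with $\operatorname{agr}(u_J,v_0)\le t-1$.

At least a $(2/3)^t$-fraction of the extensions of $v_0$ to $Z\cup J$ differ from $u$ everywhere on $Z\setminus J$. By (B2), one such extension $v$ satisfies
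$$1-\mu(\mathcal F(v))\le(3/2)^t9^t\xi\le14^t\xi.$$

The codes $\mathcal R(u)$ and $\mathcal F(v)$ have length at least $n-4t$. They are cross $s$-avoiding for $s=t-1-\operatorname{agr}(u,v)\in[0,t-1]$. Lemma 10 now gives
$$14^t\xi\ \ge\ \xi^{\kappa\left(\frac1{m-1}+\frac t{n-4t}\right)}\ \ge\ \xi^{0.6},$$
provided $n\ge304t$. Thus $\xi\ge14^{-2.5t}$, which contradicts (10) when $n/t$ is large. Hence $\xi=0$ and $\mathcal F=\mathcal S$. ∎

## References

1. R. Ahlswede and L. H. Khachatrian, The complete intersection theorem for systems of finite sets, *European J. Combin.* 18 (1997), 125–136.
2. R. Ahlswede and L. H. Khachatrian, The diametric theorem in Hamming spaces—optimal anticodes, *Adv. Appl. Math.* 20 (1998), 429–449.
3. N. Alon, An extremal problem for sets with applications to graph theory, *J. Combin. Theory Ser. A* 40 (1985), 82–89.
4. D. Ellis, N. Keller and N. Lifshitz, Stability for the Complete Intersection Theorem, and the forbidden intersection problem of Erdős and Sós, arXiv:1604.06135.
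5. Y. Filmus, The weighted complete intersection theorem, *J. Combin. Theory Ser. A* 151 (2017), 84–101; see also arXiv:1610.00756.
6. P. Frankl and V. Rödl, Forbidden intersections, *Trans. Amer. Math. Soc.* 300 (1987), 259–286.
7. P. Frankl and N. Tokushige, The Erdős–Ko–Rado theorem for integer sequences, *Combinatorica* 19 (1999), 55–63.
8. P. Frankl and R. M. Wilson, Intersection theorems with geometric consequences, *Combinatorica* 1 (1981), 357–368.
9. E. Iarovikova, F. Noskov, G. Sokolov and N. Terekhov, Forbidding just one intersection for short integer sequences, arXiv:2512.17544.
10. J. Jiang and C. Yang, Binary codes with a forbidden distance, arXiv:2611.04523.
11. V. Kaibel and S. Weltge, A short proof that the extension complexity of the correlation polytope grows exponentially, arXiv:1307.3543.
12. P. Keevash, N. Lifshitz, E. Long and D. Minzer, Forbidden intersections for codes, *J. London Math. Soc.* 108 (2023), 2037–2083.
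13. P. Keevash and E. Long, Frankl–Rödl type theorems for codes and permutations, *Trans. Amer. Math. Soc.* 369 (2017); theorem numbering as in arXiv:1402.6294.
14. A. Kupavskii and D. Zakharov, Spread approximations for forbidden intersections problems, arXiv:2203.13379.
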